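\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hX}{\widehat X}
\newcommand{\eps}{\varepsilon}
\newcommand{\setsep}{\;;\;}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title{The joint spectral radius is H\"older continuous near
quasi-compact sets of operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the local H\"older regularity of the joint spectral radius at
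every compact set of operators on a real or complex Banach space. Near a
quasi-compact set it is H\"older continuous with exponent $1/\kappa$ and with
no larger exponent, where the integer $\kappa$ counts resonances between
invariant subquotients. In infinite dimensions, H\"older continuity fails in
every neighborhood of every other set.
\end{abstract}

\section{Introduction}

Rota and Strang \cite{RS60} defined the joint spectral radius, the fastest
exponential growth rate of long products, for bounded subsets of any normed
algebra. For matrices it is a standard tool in the stability theory of
switched systems \cite{Jun09}. For operators on Banach spaces it is central to
the work of Shulman and Turovskii on invariant subspaces \cite{ST00}.

Its dependence on the data has mostly been studied for $d\times d$ matrices.
Barabanov \cite{Bar88} proved continuity, Wirth \cite{Wir02} proved Lipschitz
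continuity near irreducible sets, and Kozyakin \cite{Koz10} made the constant
explicit. Epperlein and Wirth \cite{EW25} obtained pointwise H\"older
continuity with exponent $1/(d^2+d)$ at all compact sets, and with exponent
$1/(d+\eps)$ at finite sets. They conjectured local H\"older continuity with
exponent $1/d$, which Colbrook and Stepaniants \cite{CS26} have recently
proved. No larger exponent works for all sets in dimension $d$. However, $1/d$
takes no account of the given set, and it vanishes as $d\to\infty$. In infinite
dimensions even the spectral radius of a single operator can be discontinuous,
by an example of Kakutani, see \cite{Ric60}. The generalized Berger--Wang
formula \cite{ST08,Mor12} gives continuity at quasi-compact sets, but no
modulus of continuity.

For compact sets $\cM$ of operators on an arbitrary Banach space we prove that
\begin{enumerate}
\item near a quasi-compact set $\cM$ the joint spectral radius is H\"older
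continuous with exponent $1/\kappa(\cM)$, where $\kappa(\cM)$ is an integer
defined by the invariant subspaces of $\cM$;
\item this exponent is optimal for each such $\cM$;
\item in infinite dimensions no H\"older estimate holds near any other set.
\end{enumerate}
For matrices with positive joint spectral radius we have $\kappa(\cM)\le d$,
and $\kappa(\cM)=1$ in the irreducible case. Thus the exponents of \cite{CS26}
and \cite{Wir02} are the two extreme cases of the first statement.

Several earlier ideas enter the proofs. Resonance between diagonal blocks was
introduced by Chitour, Mason and Sigalotti \cite{CMS12} to bound the growth of
one fixed switched system. Weighting a flag to control a perturbation is the
method of \cite[Section~5]{EW25}. Reading the flag off an approximately
extremal norm and shortening the gaps between its scales is the method of
\cite{CS26}. It rests on a singular value decomposition, which we replace by
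Peetre's $J$-functional \cite{BL76} and an ultrapower. The sharp exponent comes
from repeating the change of norm on successive time scales.

Section~\ref{sec:problem} contains the definitions and the main theorem, and
Section~\ref{sec:prelim} collects facts on subquotients and ultrapowers. In
Section~\ref{sec:scales} we show that only finitely many scales of a
nonexpanding norm matter. The H\"older estimate is proved in
Section~\ref{sec:upper} and its optimality in Section~\ref{sec:lower}.
Section~\ref{sec:converse} treats the sets that are not quasi-compact, and
Section~\ref{sec:conclusion} indicates what remains open.

\section{Problem Statement}\label{sec:problem}

Let $X\ne\{0\}$ be a Banach space over $\K=\mathbb R$ or $\mathbb C$ with
closed unit ball $B$. A norm and its operator norm share one symbol, and
$y\otimes f$ is the operator $x\mapsto f(x)y$. Let $\cH(X)$ be the space of
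nonempty norm-compact sets of bounded operators on $X$, with the Hausdorff
metric $d_H$. For a bounded set $\cM$ of operators let $\cM^n$ be the set of
products of $n$ elements and $\|\cM\|:=\sup_{A\in\cM}\|A\|$. The joint spectral
radius is
\[
\rho(\cM):=\lim_{n\to\infty}\|\cM^n\|^{1/n}=\inf_{n\ge1}\|\cM^n\|^{1/n}.
\]
It is upper semicontinuous. It does not change if we pass to an equivalent
norm or to the absolutely convex hull of $\cM$. We call $\rho$
\emph{$\alpha$-H\"older near $\cM$} if there is a constant $C$ with
\[
|\rho(\cN)-\rho(\cN')|\le C\,d_H(\cN,\cN')^\alpha
\]
for all $\cN,\cN'$ in some neighborhood of $\cM$ in $\cH(X)$. This implies the
pointwise estimate at $\cM$ considered in \cite{EW25}. Our problem is to find
all such $\alpha>0$. For matrices the following is known.

\begin{thm}[{\cite[Theorems 2.1 and 2.3]{CS26}}]\label{thm:CS}
Let $\K^d$ carry the Euclidean norm. If $\cM,\cN\in\cH(\K^d)$ and
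$\|\cM\|,\|\cN\|\le L$, then
\[
|\rho(\cM)-\rho(\cN)|\le d(2d+1)L^{1-1/d}d_H(\cM,\cN)^{1/d}.
\]
If $\rho(\cM)=0$, then $\cM^d=\{0\}$.
\end{thm}

For bounded $Z\subseteq X$ let $\chi(Z)$ be the infimum of all $\eps$ such that
finitely many balls of radius $\eps$ cover $Z$. For $\cM\in\cH(X)$ the numbers
\[
\chi_n:=\chi(\cM^nB)=\max_{S\in\cM^n}\chi(SB)
\]
are submultiplicative, and $\rho_\chi(\cM):=\lim\chi_n^{1/n}\le\rho(\cM)$ is the
Hausdorff radius of \cite{ST00,ST08}. We call $\cM$ \emph{quasi-compact} if
$\rho_\chi(\cM)<\rho(\cM)$. For sets of matrices or of compact operators this
just means $\rho(\cM)>0$.

Invariant subspaces are always closed and invariant under all of $\cM$. A
\emph{subquotient} is a space $V=Y'/Y$ with invariant subspaces
$Y\subseteq Y'$, and $\|S\|_V$ is the norm of the operator that $S$ induces on
it. We put
\[
\rho(V):=\lim_{n\to\infty}\max_{S\in\cM^n}\|S\|_V^{1/n},\qquad
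\rho(V,W):=\lim_{n\to\infty}\max_{S\in\cM^n}\bigl(\|S\|_V\|S\|_W\bigr)^{1/n}.
\]
Note that $\rho(V,W)\le\rho(V)\rho(W)\le\rho(\cM)^2$ and $\rho(V,V)=\rho(V)^2$.

\begin{defn}
Let $\cM$ be quasi-compact.
\begin{enumerate}[(i)]
\item A subquotient $V$ is \emph{critical} if $\rho(V)=\rho(\cM)$. Two
subquotients $V,W$ \emph{resonate} if $\rho(V,W)=\rho(\cM)^2$.
\item A \emph{critical flag} of length $q$ is a chain
$\{0\}=F_0\subset\dots\subset F_q=X$ of invariant subspaces whose quotients
$V_a=F_a/F_{a-1}$ are all critical. Its \emph{count} is the number of
$a\in\{1,\dots,q\}$ such that $V_a$ and $V_{a+1}$ resonate, where
$V_{q+1}:=V_1$.
\item We write $m(\cM)$ for the largest length and $\kappa(\cM)$ for the largest
count of a critical flag.
\end{enumerate}
\end{defn}

The flag of length one has count one, so by Lemma~\ref{lem:chain} below
$1\le\kappa(\cM)\le m(\cM)<\infty$. Our main result is the following.

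\begin{thm}\label{thm:main}
Let $\cM\in\cH(X)$ and $\alpha>0$.
\begin{enumerate}[(i)]
\item If $\cM$ is quasi-compact, then $\rho$ is $\alpha$-H\"older near $\cM$ if
and only if $\alpha\le1/\kappa(\cM)$.
\item If $\cM$ is not quasi-compact and $\dim X=\infty$, then $\rho$ is not
$\alpha$-H\"older near $\cM$.
\item If $\cM$ is not quasi-compact and $\dim X=d<\infty$, then $\rho$ is
$\alpha$-H\"older near $\cM$ if and only if $\alpha\le1/d$.
\end{enumerate}
\end{thm}

Part (iii) is a quick consequence of Theorem~\ref{thm:CS}, which is not used
for (i) and (ii). The following examples can be checked with
Lemma~\ref{lem:ext}.

\begin{example}
A quasi-compact set without nontrivial invariant subspaces has $\kappa=1$, so
the theorem of \cite{Wir02} extends to Banach spaces. For matrices, $m(\cM)$ is
the number of irreducible diagonal blocks with joint spectral radius
$\rho(\cM)$. For a single complex matrix that is not nilpotent, $\kappa=m$ is
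the number of eigenvalues of maximal modulus, counted with multiplicity. Hence
every positive integer occurs. The $d$ coordinate projections of $\K^d$ form a
set with $m=d$ and $\kappa=1$. The set
$\{\operatorname{diag}(1,1,0),\operatorname{diag}(0,1,1)\}$ has $m=3$ and
$\kappa=2$.
\end{example}

\section{Preliminaries}\label{sec:prelim}

\subsection{Subquotients}

The first formula of the next lemma is well known, see \cite{ST00}.

\begin{lem}\label{lem:ext}
Let $\cM\in\cH(X)$, let $V,W$ be subquotients and let $U\subseteq V$ be
invariant. Then
\[
\rho(V)=\max\{\rho(U),\rho(V/U)\},\qquad
\rho(V,W)=\max\{\rho(U,W),\rho(V/U,W)\}.
\]
\end{lem}

\begin{proof}
Only ``$\le$'' needs proof. Let $A_1,\dots,A_n\in\cM$ and let $y_0\in V$ be a
unit vector. Choose $y_l\in A_l\cdots A_1y_0+U$ with
$\|y_l\|\le2\|A_l\cdots A_1\|_{V/U}$. Then $A_ly_{l-1}-y_l\in U$ and
$A_n\cdots A_1y_0=y_n+\sum_{l=1}^nA_n\cdots A_{l+1}(A_ly_{l-1}-y_l)$. If empty
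products are given the norm one, this shows
\[
\|A_n\cdots A_1\|_V\le2\|A_n\cdots A_1\|_{V/U}
+4\|\cM\|\sum_{l=1}^n\|A_n\cdots A_{l+1}\|_U\|A_{l-1}\cdots A_1\|_{V/U}.
\]
The first formula follows. For the second, multiply by $\|A_n\cdots A_1\|_W$,
and in the $l$th summand split this factor at $A_l$.
\end{proof}

\emph{From here to the end of Section~\ref{sec:lower}, $\cM$ is quasi-compact
and scaled so that $\rho(\cM)=1$.} Then $\chi_n\to0$ exponentially. For
$\eps>2\chi_n$ each subset of $\cM^nB$ has a finite $\eps$-net consisting of its
own points. Hence the numbers $\chi_n$ at most double on passing to a
subquotient.

\begin{lem}\label{lem:chain}
\begin{enumerate}[(i)]
\item Chains of invariant subspaces with critical successive quotients have
bounded length.
\item Let $Y$ be invariant, and let $Z$ be the closure of the union of a
nonempty chain of invariant subspaces $Y'\supseteq Y$ with $\rho(Y'/Y)<1$. Then
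$\rho(Z/Y)<1$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $n$ with $\chi_n<1/8$.
(i) If $F_a/F_{a-1}$ is critical, then $\cM^n$ has norm at least one on it. So
some point of $\cM^n(B\cap F_a)$ has distance more than $1/2$ from $F_{a-1}$.
These points lie in different members of a fixed finite cover of $\cM^nB$ by
balls of radius $1/4$.

(ii) Some member $Y'$ of the chain passes within $1/4$ of each point of a
finite $1/4$-net in $\cM^n(B\cap Z)$. Then $\|\cM^n\|_{Z/Y'}\le1/2$, and
Lemma~\ref{lem:ext} applies.
\end{proof}

\subsection{Ultrapowers}

Fix a free ultrafilter $\omega$ on $\N$. Let $\hX$ be the ultrapower of $X$,
the Banach space of bounded sequences $(x_j)$ in $X$ with the seminorm
$\lim_\omega\|x_j\|$, modulo its kernel \cite{Hei80}. Operators on $X$ act on
$\hX$ with the same norm, and $X\subseteq\hX$ is invariant. If
$\cM^nB\subseteq F+\eps B$ with $F\subseteq X$ finite, then the same inclusion
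holds for the unit ball of $\hX$. Therefore $\cM$ is quasi-compact on $\hX$ and
$\|\cM^n\|_{\hX/X}\le\chi_n$.

We need to know that $\hX$ has no additional resonances. The compactness
argument below is modeled on the leading sequences of \cite{ST00}.

\begin{lem}\label{lem:transfer}
Let $Y\subseteq Y'$ be invariant subspaces of $\hX$. If $Y'/Y$ resonates with a
subquotient $W$ of $\hX$, then so does $(Y'\cap X)/(Y\cap X)$.
\end{lem}

\begin{proof}
Put $V:=Y'/(Y'\cap X)$. By Lemma~\ref{lem:ext},
\[
1=\rho\bigl(Y'/(Y\cap X),W\bigr)
=\max\bigl\{\rho\bigl((Y'\cap X)/(Y\cap X),W\bigr),\rho(V,W)\bigr\}.
\]
So it suffices to exclude $\rho(V)=1$. In that case fix
$\mu\in(\rho_\chi(\cM),1)$. The unbounded sequence $\mu^{-n}\|\cM^n\|_V$ exceeds
all its earlier values at infinitely many times $n_i$. Let $B_V$ be the unit
ball of $V$ and choose $y_i\in\cM^{n_i}B_V/\|\cM^{n_i}\|_V$ with
$\|y_i\|\ge1/2$. Then $y_i\in\mu^{-l}\cM^lB_V$ for all $l\le n_i$. Since
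$\mu^{-l}\chi_l\to0$, the sequence $(y_i)$ is totally bounded and has a limit
point $y\neq0$. The image of $y$ in $\hX/X$ has norm at most $\mu^{-l}\chi_l$
for every $l$, so it is zero. But the natural map $V\to\hX/X$ is injective.
\end{proof}

\section{Scales and norms}\label{sec:scales}

In this section we describe the nonexpanding norms of sets that converge to
$\cM$. Here and in Section~\ref{sec:upper}, norms, sets and numbers may depend on an
index $j\in\N$, which is usually suppressed. Statements are meant for
\emph{almost all} $j$, that is, for all $j$ in a member of $\omega$, and limits
are taken along $\omega$. Constants do not depend on $j$. The symbols $O$, $o$
and $\lesssim$ are uniform in all vectors and operators involved, and $t\ll t'$
means $t/t'\to0$.

Given two norms $|\cdot|$ and $v$, put
\[
J(t,x):=\max\{|x|,\,v(x)/t\},\qquad 0\le t\le\infty .
\]
Here $J(\infty,x)=|x|$, $J(0,0)=0$, and $J(0,x)=\infty$ for $x\ne0$.

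Let $\sim$ be a reflexive symmetric relation on a set $\{1,\dots,r\}$ of
\emph{levels}. An \emph{interval} is a range $[a,b]$ of levels with
$1\le a\le b+1\le r+1$. The empty intervals $[a,a-1]$ are allowed and are
distinguished by their position. We write $I\sim I'$ if some level of $I$ is
related to some level of $I'$. A \emph{partition} divides the levels into
consecutive nonempty intervals $G_1,\dots,G_h$. Its count is the number of $g$
with $G_g\sim G_{g+1}$, where $G_{h+1}:=G_1$. The \emph{index} of $\sim$ is the
largest count of a partition.

\begin{defn}
A \emph{graded system} consists of $r\ge1$ and $\sim$, both independent of $j$,
norms $|\cdot|$ and $v$ equivalent to that of $X$ for each $j$, scales
\[
0=t_0<t_1\ll t_2\ll\dots\ll t_r<t_{r+1}=\infty,
\]
and a set $\cS$ of operators $S$ with $|S|=O(1)$ and $v(S)\le1$. We require a
constant $C\ge1$ and numbers $0\le\theta_I(S)=O(1)$ with two properties. First,
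for each interval $I=[a,b]$, each $S\in\cS$ and each $x\in X$ there is a
splitting
\begin{equation}\label{eq:split}
Sx=k+y,\qquad J(t_{a-1},k)\le C|x|,\qquad
|y|\le\theta_I(S)|x|+C\,\frac{v(x)}{t_{b+1}}.
\end{equation}
Second,
\begin{equation}\label{eq:nonres}
\theta_I(S)\,\theta_{I'}(S)\le1/20\qquad\text{whenever }I\not\sim I'.
\end{equation}
The system is \emph{sharp} if the products in \eqref{eq:nonres} are $o(1)$.
\end{defn}

An empty interval $I$ satisfies $I\not\sim I$, so $\theta_I(S)\le1/4$. The model
is a direct sum of $r$ spaces with $v(x)=\sum t_a|x_a|$. There $S$ is almost
block upper triangular, and $\theta_I(S)$ is the norm of its diagonal block
with indices in $I$. In general no such direct sum is available.

\begin{prop}\label{prop:system}
Let $\cN_j\to\cM$ in $\cH(X)$ and $\rho(\cN_j)<1$. For some constant $p$, the
sets $\cS=\cN_j^p$ belong to a graded system with $|\cdot|=\|\cdot\|$, with
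$r\le m(\cM)$ and with index at most $\kappa(\cM)$.
\end{prop}

\begin{proof}
Put $v(x):=\sup\{\|Sx\|\setsep S\in\cN_j^n,\ n\ge0\}$, and let $L\ge1$ bound all
$\|\cN_j\|$. For a sequence $t$ of nonnegative numbers let $Y(t)\subseteq\hX$ be
the closure of the set of classes of bounded sequences $x$ with $v(x)=O(t)$.
Define $Z(t)$ likewise by $v(x)=o(t)$, and put $Z(\infty):=\hX$. These spaces
are invariant, since each $A\in\cM$ is a limit of operators $A_j\in\cN_j$. The
$Y(t)$ form a chain, since $\omega$ is an ultrafilter. Note also that any
sequence $S_j\in\cN_j^n$ converges along $\omega$ to an element of $\cM^n$.

\emph{Step 1: the scales.} Suppose $t'$ is zero or a positive sequence, and
$\hX/Y(t')$ is critical. We construct a positive sequence $t\gg t'$ with
\begin{equation}\label{eq:scale}
\rho\bigl(Y(t)/Y(t')\bigr)=1,\qquad\rho\bigl(Z(t)/Y(t')\bigr)<1.
\end{equation}
Let $\Sigma$ be the set of sequences $t\ge t'$ with $\rho(Y(t)/Y(t'))<1$, and let
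$Z$ be the closure of $\bigcup_{t\in\Sigma}Y(t)$, with unit ball $B_Z$. By
Lemma~\ref{lem:chain}(ii), applied in $\hX$, we can fix $n$ with
$\|\cM^n\|_{Z/Y(t')}<1/8$ and $\chi_n<1/16$. Approximate the points of a finite
$1/8$-net in $\cM^nB_Z$ by elements of $Y(t')$. This gives a constant
$C\ge L^n$ such that each point of $\cM^nB_Z$ is within $1/4$ of the class of a
sequence $k$ with $J(t',k)\le C$.

For fixed $j$ call $\tau>0$ \emph{good} if for all $S\in\cN_j^n$ and all $x$
with $J(\tau,x)\le1$ there is $k$ with $J(t',k)\le C$ and $\|Sx-k\|\le1/2$. A
positive sequence $t\in\Sigma$ is good for almost all $j$. Otherwise a sequence
of counterexamples would define a point of $\cM^nB_Z$ that contradicts the
choice of $C$.

If $t'>0$, then $\tau=t'$ is good, with $k=Sx$. If $t'=0$, then
$\tau=1/(2L^n)$ is good, with $k=0$. For each $j$ start from this value and
double it until reaching a good $t$ such that $2t$ is not good or
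$v\le t\|\cdot\|$. One alternative holds for almost all $j$, and the second
implies $Y(t)=\hX$. In both cases $2t\notin\Sigma$. As $Y(2t)=Y(t)$, we obtain
the first part of \eqref{eq:scale}, and hence $t'\ll t$. Since $t$ is good,
$\|\cM^n\|_{Z(t)/Y(t')}\le1/2$, which is the second part.

Start with $t_0=0$ and repeat this construction. By Lemma~\ref{lem:chain}(i) it
stops at some $t_r$, $r\ge1$, with $\rho(\hX/Y(t_r))<1$. Put
$W_a:=Y(t_a)/Y(t_{a-1})$, and write $a\sim b$ if $W_a$ and $W_b$ resonate.

\emph{Step 2: the index.} Given a partition $G_1,\dots,G_h$, take the spaces
$Y(t_{\max G_g})\cap X$ for $g<h$, together with $\{0\}$ and $X$. If
$G_g\sim G_{g'}$, then the corresponding quotients of this flag resonate, by
Lemma~\ref{lem:ext} and two applications of Lemma~\ref{lem:transfer}. The case
$g=g'$ shows that the flag is critical. Hence $r\le m(\cM)$, and the index is
at most $\kappa(\cM)$.

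\emph{Step 3: the splittings.} For $I=[a,b]$ let $V_I:=Z(t_{b+1})/Y(t_{a-1})$.
This space has a chain of invariant subspaces whose quotients are the $W_i$,
$i\in I$, and one quotient that is not critical. By Lemma~\ref{lem:ext},
$I\not\sim I'$ implies $\rho(V_I,V_{I'})<1$. So \eqref{eq:nonres} holds for a
large constant $p$ and a small constant $\eta>0$ if we put
$\theta_I(S):=\|\tilde S\|_{V_I}+\eta$, where $\tilde S\in\cM^p$ is a point
nearest to $S\in\cN_j^p$.

Suppose that for some $I$ no constant works in \eqref{eq:split}. Then there are
$C_j\to\infty$, operators $S_j\in\cN_j^p$ and unit vectors $x_j$ for which
\eqref{eq:split} fails with $C_j$. In particular the choice $k=0$ fails, so
$C_jv(x_j)/t_{b+1}\le L^p$. Thus the class of $(x_j)$ lies in $Z(t_{b+1})$. Let
$S=\lim S_j$. By the definition of $\|S\|_{V_I}$ there is a sequence $k$ with
$J(t_{a-1},k)=O(1)$ and
$\lim\|S_jx_j-k_j\|<\|S\|_{V_I}+\eta=\lim\theta_I(S_j)$. This is a
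contradiction.
\end{proof}

\section{Local H\"older continuity}\label{sec:upper}

We now pass from a graded system to its products of a suitable length $K$,
measured in a new norm. This will reduce the number of levels and enlarge
perturbations by a factor $O(K^\kappa)$.

Fix a graded system, a partition $G_1,\dots,G_h$ and integers $K\to\infty$. In
the next three lemmas we assume:
\begin{enumerate}[(a)]
\item $Kt_b\le t_{b+1}$ whenever $b$ is the last level of some $G_g$;
\item either all $G_g$ are singletons, or the system is sharp and no $G_g$
contains two distinct related levels.
\end{enumerate}
Put $u_0:=0$, $u_g:=t_{\max G_g}$ for $0<g<h$, and $u_h:=\infty$. The new norm is
\begin{equation}\label{eq:newnorm}
|x|':=\inf\Bigl\{\sum_{g=1}^hK^{g-h}J(u_g,x_g)\setsep x=x_1+\dots+x_h\Bigr\}.
\end{equation}
It satisfies $|x|'\le|x|\le K^{h-1}|x|'$. Let $\sigma:=h-1$ if the system is
sharp and $G_1\not\sim G_h$, and let $\sigma:=h$ otherwise.

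First we show that each $G_g$ behaves like a single level with an extremal norm.

\begin{lem}\label{lem:group}
For each $G_g=[a,b]$ there is a norm $\Psi_g$ with
$\Psi_g\le|\cdot|\lesssim\Psi_g$ such that all $S\in\cS$ and $x\in X$ admit a
splitting $Sx=k+y$ with
\[
J(t_{a-1},k)\lesssim|x|,\qquad
\Psi_g(y)\le\bigl(1+O(1/K)\bigr)\Psi_g(x)+Cv(x)/t_{b+1}.
\]
\end{lem}

\begin{proof}
For $i\in[a,b]$ put $J_i:=J(t_i/(2C),\cdot)$ and $w_i:=(4C^2)^{i-b-1}$. Define
\[
\Psi_g(x):=\inf\Bigl\{|z|+\sum_{i=a}^bw_iJ_i(x_i)\setsep
x=z+\sum_{i=a}^bx_i\Bigr\}.
\]
Then $w_a|x|\le\Psi_g(x)\le|x|$. Take a decomposition of $x$ of value at most
$(1+1/K)\Psi_g(x)$. We treat its summands separately.

If $\theta_{[a,i-1]}(S)\le1/2$, split $Sx_i=k_i+y_i$ by \eqref{eq:split} for
$[a,i-1]$. Then $J(t_{a-1},k_i)\le CJ_i(x_i)$ and $|y_i|\le J_i(x_i)$. Moreover
$v(y_i)\le v(x_i)+Ct_{a-1}J_i(x_i)$, and $Kt_{a-1}\le t_i$ by (a). Hence
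$J_i(y_i)\le(1+2C^2/K)J_i(x_i)$.

Otherwise $i>a$, and (b) gives $\theta_{[i,i]}(S)=o(1)$. The splitting for
$[i,i]$ writes $Sx_i$ as the sum of a vector of $J_{i-1}$-norm at most
$2C^2J_i(x_i)$ and a vector of $|\cdot|$-norm $o(J_i(x_i))$, since
$t_i\ll t_{i+1}$. Therefore
\[
\Psi_g(Sx_i)\le\bigl(w_i/2+o(1)\bigr)J_i(x_i)\le w_iJ_i(x_i).
\]

Finally, the splitting for the empty interval $[b+1,b]$ gives
\[
\Psi_g(Sz)\le2C^2w_b|z|+|z|/4+Cv(z)/t_{b+1}\le|z|+Cv(z)/t_{b+1}.
\]
Here $v(z)\le v(x)+O(t_b\Psi_g(x))$ and $t_b/t_{b+1}\le1/K$. Let $k$ be the sum
of the $k_i$ from the first case, and add the estimates.
\end{proof}

The next lemma is the source of the exponent.

\begin{lem}\label{lem:power}
\begin{enumerate}[(i)]
\item Products $S$ of at most $K$ elements of $\cS$ satisfy $|S|'=O(1)$.
\item Suppose that each element of a set $\cS'$ is within $\delta$ of an element
of $\cS$ in the norm $|\cdot|$, and that $\delta K^\sigma\to0$. Then each element
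of $(\cS')^K$ is within $O(\delta K^\sigma)$ of an element of $\cS^K$ in the norm
$|\cdot|'$.
\end{enumerate}
\end{lem}

\begin{proof}
The norm $\Phi_g:=\Psi_g+v/u_g$ is comparable to $J(u_g,\cdot)$. In the splitting
of Lemma~\ref{lem:group} we have $v(y)\le v(x)+O(u_{g-1}|x|)$. So by (a),
\begin{equation}\label{eq:Phi}
\Phi_g(y)\le\bigl(1+O(1/K)\bigr)\Phi_g(x),\qquad
\Phi_{g-1}(k)\lesssim\Phi_g(x),
\end{equation}
where for $g=1$ the second estimate means $k=0$.

Fix $S_1,\dots,S_K\in\cS$ and consider a forced trajectory
$x(l)=S_lx(l-1)+e_l$, $1\le l\le K$. Define a set of times by
\[
D:=\{1,\dots,K\}\ \text{ if }\sigma=h,\qquad
D:=\{l\setsep\theta_{G_1}(S_l)\le\theta_{G_h}(S_l)\}\ \text{ if }\sigma=h-1.
\]
In the second case $\theta_{G_1}(S_l)=o(1)$ for $l\in D$, and
$\theta_{G_h}(S_l)=o(1)$ for $l\notin D$. Write
\[
[e]:=\sum_{l\in D}|e_l|+\max_l|e_l|,\qquad
[x]:=\sum_{l\in D}|x(l-1)|+\max_l|x(l-1)|.
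\]

We decompose $x(l)=\sum_gx_g(l)$ recursively. Start from a decomposition of
$x(0)$ that is optimal in \eqref{eq:newnorm} up to a factor $2$. Split each
$S_lx_g(l-1)=k+y$ as in \eqref{eq:Phi}, assign $y$ to $x_g(l)$ and $k$ to
$x_{g-1}(l)$, and add $e_l$ to $x_h(l)$. For $g=h$ and $l\notin D$ use
\eqref{eq:split} with $I=G_h$ instead. This splitting satisfies \eqref{eq:Phi}
with $1/2$ in place of $1+O(1/K)$. Put
\[
\xi_g(l):=K^{g-h}\Phi_g(x_g(l)),\qquad\Xi:=\max_{g,l}\xi_g(l).
\]
The contributions of the $e_l$ with $l\notin D$ to $\xi_h$ are damped
geometrically. Hence $\max_l\xi_h(l)\lesssim\xi_h(0)+[e]$. For $g<h$,
\[
\xi_g(l)\le\bigl(1+O(1/K)\bigr)\xi_g(l-1)+O(1/K)\,\xi_{g+1}(l-1).
\]
Downward induction on $g$ yields
\begin{equation}\label{eq:forced}
\max_l|x(l)|'\lesssim\Xi\lesssim|x(0)|'+[e].
\end{equation}
With $e=0$ this proves (i).

Next we claim that
\begin{equation}\label{eq:output}
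[x]\lesssim K^\sigma\Xi .
\end{equation}
For $\sigma=h$ this follows from $|x(l)|\lesssim K^{h-1}\Xi$. For $\sigma=h-1$ put
$\beta(l):=K^{1-h}\Psi_1(x_1(l))\le\Xi$. If $b=\max G_1$, then
$v/t_{b+1}\le\Phi_1/K$. Thus Lemma~\ref{lem:group} gives
$\beta(l)\le\beta(l-1)+O(\Xi/K)$ for all $l$. For $l\in D$, the splitting
\eqref{eq:split} with $I=G_1$, in which also $k=0$, gives
$\beta(l)\le\beta(l-1)/2+O(\Xi/K)$. Summing over $l$ we obtain
$\sum_{l\in D}\beta(l-1)\lesssim\Xi$. Since
$|x(l)|\lesssim K^{h-1}(\beta(l)+\Xi/K)$, the claim follows.

For (ii), let $x(l)=(S_l+\Delta_l)x(l-1)$ with $|\Delta_l|\le\delta$ and
$|x(0)|'=1$. This is a forced trajectory with
$[e]\le\delta[x]\lesssim\delta K^\sigma\Xi=o(\Xi)$. By \eqref{eq:forced},
$\Xi=O(1)$, so $[e]\lesssim\delta K^\sigma$. The difference
$x(l)-S_l\cdots S_1x(0)$ is a forced trajectory with the same $e$ and initial
value zero. Applying \eqref{eq:forced} to it proves (ii).
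\end{proof}

For $a\in G_g$ put $R_a:=K^{h-g}$ and $t_a':=R_at_a$. Also put $R_{r+1}:=1$,
$t_0':=0$ and $t_{r+1}':=\infty$. By (a) the $t'_a$ are nondecreasing.
\emph{Merge} the levels $a$ and $a+1$ whenever $t'_{a+1}/t'_a=O(1)$. Each
resulting class is a new level, and its scale is any one of its numbers $t_a'$.
Two classes are related if they are related as intervals. Merging does not
increase the index.

\begin{lem}\label{lem:renorm}
With these levels and scales and the norms $|\cdot|'$ and $v$, the set $\cS^K$
forms a sharp graded system.
\end{lem}

\begin{proof}
Let $J'$ be formed with $|\cdot|'$. For $1\le a\le r+1$, the definition
\eqref{eq:newnorm} gives
\begin{equation}\label{eq:F1}
J'(t_a',x)\le J(t_a,x)/R_a .
\end{equation}
Moreover every $x$ can be written as
\begin{equation}\label{eq:F2}
x=k+y,\qquad J'(t'_{a-1},k)\le2|x|',\qquad|y|\le2R_a|x|'.
\end{equation}
To see this, let $a\in G_g$, or $g=h$ if $a=r+1$. Take
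$k=x_1+\dots+x_{g-1}$ in an almost optimal decomposition in \eqref{eq:newnorm},
and apply \eqref{eq:F1} to its summands.

Choose a constant $\eps>0$ so small that the numbers
$\tilde\theta_I:=\theta_I+\eps$ satisfy \eqref{eq:nonres} with $1/16$ in place of
$1/20$. Let $S=S_K\cdots S_1\in\cS^K$. Of any two unrelated intervals at least
one satisfies
\begin{equation}\label{eq:small}
\prod_{l=1}^K2\tilde\theta_I(S_l)\le2^{-K}.
\end{equation}
By Lemma~\ref{lem:power}(i), the new system always admits the splitting
\eqref{eq:split} with $k=0$ and $\theta_I(S)=O(1)$. It therefore suffices to
obtain $\theta_I(S)=o(1)$ for each interval of new levels whose underlying
interval $I=[a,b]$ satisfies \eqref{eq:small}. Note that $t'_{a-1}\ll t'_{b+1}$
for such an interval.

As in the lemma of Pliss \cite{Pli72}, let $l_0\in\{0,\dots,K\}$ be a time at
which the partial products in \eqref{eq:small} are largest. Then
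$\prod_{l_0<i\le l}\tilde\theta_I(S_i)$ is at most $2^{l_0-l}$ for all $l\ge l_0$,
and at most $2^{-K}$ for $l=K$. Let $|x|'=1$. Split
$S_{l_0}\cdots S_1x=k_{l_0}+y_{l_0}$ by \eqref{eq:F2}, so that
$|y_{l_0}|\lesssim R_a$ by Lemma~\ref{lem:power}(i). Then split
$S_ly_{l-1}=k_l+y_l$ by \eqref{eq:split} for $l=l_0+1,l_0+2,\dots$, as long as
\[
l\le K\qquad\text{and}\qquad Cv(y_{l-1})/t_{b+1}\le\eps|y_{l-1}|.
\]
At these steps $|y_l|\le\tilde\theta_I(S_l)|y_{l-1}|$, so
$\sum_l|y_l|\lesssim R_a$. If $a=1$, all $k_l$ vanish. Otherwise \eqref{eq:F1} and
$R_{a-1}\ge R_a$ give $\sum_lJ'(t'_{a-1},k_l)=O(1)$.

Consequently the last vector $y$ produced satisfies $v(y)\le v(x)+O(t'_{a-1})$.
By the stopping rule, $|y|\lesssim2^{-K}K^r=o(1)$ or
$|y|\lesssim v(y)/t_{b+1}$. Now \eqref{eq:F1} at level $b+1$ yields
\[
|y|'\le o(1)+O\bigl(v(y)/t'_{b+1}\bigr)\le o(1)+O\bigl(v(x)/t'_{b+1}\bigr).
\]
Apply the remaining factors of $S$ to $y$ and to each $k_l$. By
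Lemma~\ref{lem:power}(i) this changes the estimates only by a constant factor.
The sum of the images is the required splitting of $Sx$.
\end{proof}

We can now argue by induction on the number of levels.

\begin{prop}\label{prop:induction}
Consider a graded system of index at most $\kappa$. Suppose that each element
of $\cS'$ is within $\delta$ of an element of $\cS$ in the norm $|\cdot|$. If
$n\ge1$ are integers with $\delta n^\kappa\to0$, then $\rho(\cS')^n=O(1)$.
\end{prop}

\begin{proof}
The case $n=O(1)$ is trivial, so let $n\to\infty$. We first treat sharp systems,
by induction on $r$. Choose $G_1,G_2,\dots$ successively, each as long as
possible without containing two distinct related levels. Then
$G_g\sim G_{g+1}$ for $g<h$. So $\sigma$ is the count of this partition, and
$\sigma\le\kappa$. Let $K$ be the integer part of the minimum of $n$ and the
ratios $t_{b+1}/t_b$ that occur in (a).

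If $K=n$, which is always so when $r=1$, then Lemma~\ref{lem:power} bounds the
$|\cdot|'$-norm of $(\cS')^n$ and we are done. Otherwise $t'_{b+1}/t'_b\le2$ for
some $b$, so the system of Lemma~\ref{lem:renorm} has fewer levels. Apply the
induction hypothesis to it with $(\cS')^K$, $\delta'=O(\delta K^\kappa)$ and
$n'=\lceil n/K\rceil$. Since $\delta'(n')^\kappa\to0$, we get
$\rho(\cS')^{Kn'}=O(1)$, and the assertion follows.

For a general system take the partition into singletons. Let $K\to\infty$ so
slowly that (a) holds, $K\le n$ and $K^r\delta n^\kappa\to0$. The system of
Lemma~\ref{lem:renorm} is sharp, and the previous case applies to it with
$\delta'=O(\delta K^r)$ and $n'=\lceil n/K\rceil$.
\end{proof}

\begin{thm}\label{thm:upper}
The joint spectral radius is $1/\kappa(\cM)$-H\"older near $\cM$.
\end{thm}

\begin{proof}
Let $\kappa=\kappa(\cM)$. We claim that there are $\eta,C>0$ such that
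\begin{equation}\label{eq:claim}
\rho(\cN')\le1+C\,d_H(\cN,\cN')^{1/\kappa}
\end{equation}
whenever $\cN,\cN'$ are within $\eta$ of $\cM$ and $\rho(\cN)<1$. Otherwise there
are $\cN_j,\cN_j'\to\cM$ with $\rho(\cN_j)<1$ and
$\rho(\cN_j')>1+j\delta_j^{1/\kappa}$, where $\delta_j=d_H(\cN_j,\cN_j')>0$. For
$n_j=\lceil j^{-1/2}\delta_j^{-1/\kappa}\rceil$ we have $\delta_jn_j^\kappa\to0$
and $\rho(\cN_j')^{n_j}\ge j^{1/2}$. This contradicts
Propositions~\ref{prop:system} and~\ref{prop:induction}, applied with
$\cS'=(\cN_j')^p$, which is within $O(\delta_j)$ of $\cN_j^p$.

Fix $\lambda<1$ close to $1$. If there were sets $\cN$ arbitrarily close to $\cM$
with $\rho(\cN)<\lambda$, then \eqref{eq:claim} for $\cN/\lambda$ and
$\cM/\lambda$ would give $1/\lambda\le1$. With upper semicontinuity, this shows
that $\rho$ is continuous at $\cM$. For $\cN,\cN'$ close enough to $\cM$ we may
therefore apply \eqref{eq:claim} to $\cN/\lambda$ and $\cN'/\lambda$ and let
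$\lambda\downarrow\rho(\cN)$. This gives
$\rho(\cN')\le\rho(\cN)+2C\,d_H(\cN,\cN')^{1/\kappa}$. Now exchange $\cN$ and
$\cN'$.
\end{proof}

The following by-product is needed in the next section.

\begin{cor}\label{cor:bounded}
If $m(\cM)=1$, then $\sup_n\|\cM^n\|<\infty$.
\end{cor}

\begin{proof}
Let $n_j\to\infty$ and $\cN_j=e^{-1/n_j}\cM$. The system of
Proposition~\ref{prop:system} has one level, so $|\cdot|'=\|\cdot\|$.
Lemma~\ref{lem:power}(i) with $K=n_j$ gives
$\|\cM^{n_j}\|=e\|\cN_j^{n_j}\|=O(1)$. Hence no subsequence of $\|\cM^n\|$ tends
to infinity.
\end{proof}

\section{Optimality of the exponent}\label{sec:lower}

Here we use perturbations of finite rank to isolate the resonances of a flag
and to couple them. Each resonance then forces a gap in any almost extremal
norm.

\begin{thm}\label{thm:lower}
If $\rho$ is $\alpha$-H\"older near $\cM$, then $\alpha\le1/\kappa(\cM)$.
\end{thm}

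\begin{proof}
Since $\rho(\lambda\cM)=\lambda$ for $\lambda>0$, we have $\alpha\le1$. So assume
$\kappa=\kappa(\cM)\ge2$. Take a critical flag $(F_a)_{a=0}^q$ of count $\kappa$,
with quotients $V_a$. Then $q\ge2$. Refine it to a critical flag
$(Y_i)_{i=0}^r$ that cannot be refined further, and put $W_i=Y_i/Y_{i-1}$. We
say that $i$ has \emph{type} $a$ if
$F_{a-1}\subseteq Y_{i-1}\subset Y_i\subseteq F_a$. By
Corollary~\ref{cor:bounded}, applied on $W_i$, the formula
$|x|_i:=\sup\{\|Sx\|\setsep S\in\cM^n,\ n\ge0\}$ defines an equivalent norm on
$W_i$, and $|A|_i\le1$ for all $A\in\cM$.

Fix a small $\eps>0$. Let $s\ge2$ be a large integer, $\gamma:=1-1/s$ and
$\delta:=s^{-1/\alpha}$. In this proof implied constants are independent of $s$.

\emph{Step 1: isolating the resonances.} For each resonating pair
$V_a,V_{a+1}$, Lemma~\ref{lem:ext} provides indices $i<i'$, one of each of the
two types, such that $W_i$ and $W_{i'}$ resonate. By submultiplicativity there
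is $S=A_s\cdots A_1\in\cM^s$ with $|S|_i=|S|_{i'}=1$. Choose $x_0\in W_i$ and
$f_s\in W_i^*$ of norm at most one with respect to $|\cdot|_i$ such that
$f_s(Sx_0)=\gamma$. Put
\[
x_l:=A_l\cdots A_1x_0,\qquad f_l:=f_s\circ A_s\cdots A_{l+1},
\]
so that $f_l(x_l)=\gamma$. Construct $x_l'$ and $f_l'$ for $W_{i'}$ in the same
way. Lift $x_l$ to $Y_i$, extend $f_l$ to a functional on $X$ that vanishes on
$Y_{i-1}$, and do likewise for $i'$. This is possible with norms at most $C_0$,
where $C_0$ is independent of $s$ and $\eps$. We call these vectors and
functionals \emph{marked} and give them the type of their index. For each type
not yet represented, mark one further such pair $y,f$ with $f(y)=\gamma$.

The operators
\[
T_l:=(1+\eps)^{-1}\bigl(A_l+\eps\,x_l\otimes f_{l-1}
+\eps\,x_l'\otimes f'_{l-1}\bigr),\qquad1\le l\le s,
\]
preserve the refined flag. They have norm at most one on $W_i$ and $W_{i'}$, and
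we call these two indices \emph{active}. On the other quotients their norm is
at most $(1+\eps)^{-1}$. With $\nu:=(1+\eps\gamma)/(1+\eps)\in[\gamma,1]$ we have
\begin{equation}\label{eq:traj}
T_lx_{l-1}=\nu x_l\ \text{ in }W_i,\qquad
T_lx'_{l-1}=\nu x_l'\ \text{ in }W_{i'}.
\end{equation}
Let $\cT$ consist of $(1+\eps)^{-1}\cM$ and the $T_l$ of all the pairs.

\emph{Step 2: two product bounds.} For $0\le c\le r$ let
$\Omega_c:=\{x\in Y_c\setsep|x|_c\le1,\ \|x\|\le C_0\}$, with $\Omega_0=\{0\}$.
Lifting the class of $Tx$ from $W_c$ shows that
$T\Omega_c\subseteq|T|_c\Omega_c+L\Omega_{c-1}$ for $T\in\cT$, with a constant
$L$. Thus products are majorized by products of bidiagonal matrices. For a
single pair only two diagonal entries equal one, and hence
\begin{equation}\label{eq:linear}
\|T_{l+n}\cdots T_{l+1}\|\lesssim n+1 .
\end{equation}

We claim that all products from $\cT$ have norm $O(1)$ on each $V_a$. The
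majorant is a sum over paths that descend through indices of type $a$, at times
$l_1<\dots<l_k$ with $k<r$. A path has weight at most $L^k(1+\eps)^{-P}$, where
$P$ counts the steps at which it rests at an inactive index. At each step at
most one index of type $a$ is active. So if two paths with $k$ descents have
corresponding descent times that differ by $w$, then $P+P'\ge w-1-2k$. Compare
all paths with $k$ descents with one that minimizes $P$. At most $(2w+1)^k$ of
them have maximal deviation $w$ from it, and these have $P\ge(w-1-2k)/2$. The
resulting series in $w$ converges, which proves the claim.

\emph{Step 3: the coupled sets.} Let $\cN$ consist of $\cT$, the operators
$T_l\pm\eta\,x_l\otimes f'_{l-1}$ for all pairs, and the operators
\[
(1+\eps)^{-2}A\pm\eta\,y\otimes f,\qquad A\in\cM,
\]
where $y,f$ are marked and the type of $y$ is at most that of $f$. All of these
preserve the flag $(F_a)$, and $x_l\otimes f'_{l-1}$ induces zero on each $V_a$.
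By Step~2, $V_a$ has a norm that $\cT$ does not expand and that is equivalent to
the given one uniformly in $s$. For a small $\eta\in(0,\eps)$ independent of
$s$, the set $\cN$ does not expand this norm either. Hence $\rho(\cN)\le1$ by
Lemma~\ref{lem:ext}.

Obtain $\cN'$ from $\cN$ by adding all $T_l+\delta\,x_l'\otimes f_{l-1}$ and all
$(1+\eps)^{-1}A\pm\delta\,y\otimes f$, where $A\in\cM$ and $y,f$ are marked, of
any types. Both sets are compact, and $d_H(\cN,\cN')\le C_0^2\delta$. For small
$\eps$ and large $s$ they lie in the neighborhood on which $\rho$ is
$\alpha$-H\"older. Thus $\rho(\cN')\le1+O(1/s)$, and there is an equivalent norm
$v$ on $X$ with $v(A)\le1+O(1/s)$ for all $A\in\cN'$. Products of at most $s$
elements of $\cN'$ have $v$-norm $O(1)$.

\emph{Step 4: the gaps of $v$.} Let $\mu_a$ be the largest value of $v$ on the
marked vectors of type $a$, and let $v^*$ be the dual norm. Take differences of
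the operators with signs $\pm$. For marked $y,f$ this shows that $v(y)v^*(f)$ is
$O(1)$ if the type of $y$ is at most that of $f$, and $O(1/\delta)$ in general.
So $v^*(f)\lesssim1/\mu_a$ for all marked $f$ of type $a$. Also
$v^*(f)\ge\gamma/\mu_a$, since $f(y)=\gamma$ for some marked $y$ of that type.
Consequently
\begin{equation}\label{eq:gap0}
\mu_{a+1}/\mu_a\gtrsim1\quad(a<q),\qquad\mu_1/\mu_q\gtrsim\delta .
\end{equation}

Now take a pair $i<i'$ from Step~1, of types $a<b$. Let $P_z$ be the product of
the operators $T_l+z\,x_l\otimes f'_{l-1}$ for $l=s,\dots,1$. It is affine in
$z$, because each $f_l'$ vanishes on $Y_i$. By \eqref{eq:traj}, the slope of
$f_s(P_zx_0')$ is $s\nu^{s-1}\gamma^2\ge s/8$. Taking $z=\pm\eta$ and using the
bound on the $v$-norm of $P_z$, we obtain
\begin{equation}\label{eq:gap1}
\mu_b/\mu_a\gtrsim s .
\end{equation}

For $n\le s$ let $Q$ be the product of the $T_l+\delta\,x_l'\otimes f_{l-1}$ for
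$l=n,\dots,1$. Expand $f_n'(Qx_0)$ in powers of $\delta$. The constant term
vanishes, and the linear term is $\delta n\nu^{n-1}\gamma^2\ge\delta n/8$. By
\eqref{eq:traj} and \eqref{eq:linear}, the term of order $k$ has modulus at most
$(\delta n)^k(C_1n)^{k-1}$, with a constant $C_1$. Take
$n=\min\{s,\lfloor c\delta^{-1/2}\rfloor\}$ with a small constant $c>0$. Then the
linear term dominates, and so $\delta n\lesssim\mu_a/\mu_b$. By \eqref{eq:gap1}
this gives $\delta n\lesssim1/s$. For either value of $n$ it follows that
$\delta\lesssim s^{-2}$, and hence $n\gtrsim s$. Therefore
\begin{equation}\label{eq:gap2}
\mu_a/\mu_b\gtrsim\delta s .
\end{equation}

The $q$ ratios in \eqref{eq:gap0} have product one. By \eqref{eq:gap1} and
\eqref{eq:gap2}, each of the $\kappa$ resonances improves the bound for its
ratio by a factor $s$. Hence $1\gtrsim\delta s^\kappa=s^{\kappa-1/\alpha}$. Let
$s\to\infty$.
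\end{proof}

\section{Sets that are not quasi-compact}\label{sec:converse}

Without quasi-compactness, the fastest growth occurs on arbitrarily many
asymptotically independent copies of one subsystem. We couple these copies by a
Jordan block. Below, $U$ is the square matrix with ones on the superdiagonal and
zeros elsewhere, and $E_{k1}$ is the matrix unit in position $(k,1)$.

\begin{thm}\label{thm:converse}
Let $\dim X=\infty$, $\cM\in\cH(X)$ and $\rho_\chi(\cM)=\rho(\cM)$. Then $\rho$ is
not $\alpha$-H\"older near $\cM$ for any $\alpha>0$.
\end{thm}

\begin{proof}
We may assume $\rho(\cM)\in\{0,1\}$. Suppose that $\rho$ is $\alpha$-H\"older with
constant $C$ on the ball of radius $2\eta$ about $\cM$. Fix an integer
$k>1/\alpha$ and put $\eps:=\eta/(2k)$.

Let $d_H(\cN,\cM)\le\eta$ and $0<\delta<\eta$, and let $x\in X$ and $f\in X^*$ have
norm one. The absolutely convex hull of
$\{A\pm\delta\,x\otimes f\setsep A\in\cN\}$ contains $\cN$ and
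$\delta\,x\otimes f$. For $S\in\cN^n$ the operator $\delta(x\otimes f)S$ has the
eigenvalue $\delta f(Sx)$. Hence
\begin{equation}\label{eq:growth}
\delta\|\cN^n\|\le\bigl(\rho(\cN)+C\delta^\alpha\bigr)^{n+1}.
\end{equation}

\emph{Step 1: the subsystem.} Let $\Gamma$ be the directed set of nonempty finite
subsets of $X^*$, and let $\mathcal U$ be an ultrafilter containing all its
tails. In the ultrapower of $X$ along $\mathcal U$, the classes of bounded
families $(x_\gamma)$ that tend weakly to zero form an invariant subspace $W$.

If $0<c<\chi(SB)$, there is an infinite sequence $z_i\in B$ with
$\|Sz_i-Sz_{i'}\|\ge c$ for $i\ne i'$. For each $\gamma\in\Gamma$, some
$x_\gamma=(z_i-z_{i'})/2$ with $i\neq i'$ satisfies $|f(x_\gamma)|\le1/\#\gamma$
for all $f\in\gamma$. Hence $\|S\|_W\ge\chi(SB)/2$. It follows that
$\rho(W)=\rho(\cM)$. Taking $S=I$ shows that $W\ne\{0\}$.

Call a family $f=(f_\gamma)$ in the unit ball of $X^*$ \emph{admissible} if it
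tends weak$^*$ to zero along $\mathcal U$. It acts on $W$ by
$f(x)=\lim_{\mathcal U}f_\gamma(x_\gamma)$. For each $x\in W$ some admissible $f$
satisfies $f(x)=\|x\|/2$. Indeed, take norming functionals $g_\gamma$ for the
$x_\gamma$, with weak$^*$ limit $g$, and put $f_\gamma=(g_\gamma-g)/2$.

\emph{Step 2: raising its radius.} We find a finite set $\cE=-\cE$ of operators
$y\otimes f$ on $W$, with $\|y\|\le1$ and $f$ admissible, such that
\[
\lambda(z):=\rho\bigl(\{A|_W+zE\setsep A\in\cM,\ E\in\cE\}\bigr)
\quad\text{satisfies}\quad\lambda(\eps)>\lambda(0).
\]
The absolutely convex hull of the set defining $\lambda(\eps)$ contains
$\eps\cE$. So if $\rho(\cM)=0$, we can take $\cE=\{\pm y\otimes f\}$ with
$f(y)=1/2$.

If $\rho(\cM)=1$, choose a trajectory $x_l=A_lx_{l-1}$ in $W$ with $\|x_0\|=1$
and $\|x_n\|\ge1/2$. Choose admissible $f_l$ with $f_l(x_l)=\|x_l\|/2$. Put
$E_0:=x_0\otimes f_n$, $E_l:=(x_l/\|x_l\|)\otimes f_{l-1}$ for $1\le l\le n$, and
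$\cE:=\{\pm E_0,\dots,\pm E_n\}$. Then $x_0$ is an eigenvector of
$\eps E_0(A_n+\eps E_n)\cdots(A_1+\eps E_1)$, with eigenvalue at least
\[
\frac\eps4\Bigl(1+\frac{\eps}{2\|\cM\|}\Bigr)^n.
\]
This exceeds one for large $n$, as required.

\emph{Step 3: independent copies.} Fix representatives $y_\gamma\in B$ and
$f_\gamma$ for the elements of $\cE$. For a real $k\times k$ matrix $H$ with
$|H|_1:=\sum|H_{ii'}|\le\eta$ and for $\vec\gamma\in\Gamma^k$ define
\[
\cN_{\vec\gamma}(H):=\Bigl\{A+\sum_{i,i'}H_{ii'}\,
y_{\gamma_i}\otimes f_{\gamma_{i'}}\setsep A\in\cM,\ y\otimes f\in\cE\Bigr\}
\in\cH(X).
\]
Then $\cN_{\vec\gamma}(0)=\cM$ and
$d_H(\cN_{\vec\gamma}(H),\cN_{\vec\gamma}(H'))\le|H-H'|_1$. Let $\widetilde X$ be
the ultrapower along the ultrafilter on $\Gamma^k$ given by the $k$-fold
iterated $\mathcal U$-limit. The displayed formula defines a compact set
$\widetilde\cN(H)$ of operators on $\widetilde X$. As $\cM$ is compact and $\cE$
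is finite, $\|\widetilde\cN(H)^n\|=\lim\|\cN_{\vec\gamma}(H)^n\|$. Using
$\rho(\cN)^n\le\|\cN^n\|$ for one inequality, and \eqref{eq:growth} with
$n\to\infty$ and then $\delta\to0$ for the other, we get
\[
\rho(\widetilde\cN(H))=\lim\rho(\cN_{\vec\gamma}(H)).
\]

The space $\widetilde X$ contains $k$ copies of $W$, the $i$th being formed by
the families $(x_{\gamma_i})$. For $i\ne i'$, $x\in W$ and admissible $f$, the
iterated limit of $f_{\gamma_{i'}}(x_{\gamma_i})$ is zero in either order. By
Step~1, the norm of a sum of $k$ vectors, one from each copy, is thus at least
half the norm of each summand. So the copies span a closed subspace isomorphic
to $W\otimes\K^k$. On it $\widetilde\cN(H)$ acts as
\[
\cP(H):=\{A\otimes I+E\otimes H\setsep A\in\cM,\ E\in\cE\},
\]
and on the quotient it acts as $\cM$. Since $\cE=-\cE$, we have
$\rho(\cP(H))\ge\rho(\cM)$. Lemma~\ref{lem:ext} now gives
$\rho(\widetilde\cN(H))=\rho(\cP(H))$. Therefore
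\[
|\rho(\cP(H))-\rho(\cP(H'))|\le C|H-H'|_1^\alpha .
\]

\emph{Step 4: the contradiction.} Let $0\le z\le\eps$ and let $q\ge1$ be an
integer. The matrix $H=zI+\eps U$ is triangular, so $\rho(\cP(H))=\lambda(z)$.
The matrix $H'=H+\eps q^{-k}E_{k1}$ has the real eigenvalue $z+\eps/q$, so
$\rho(\cP(H'))\ge\lambda(z+\eps/q)$. Hence
$\lambda(z+\eps/q)-\lambda(z)\le C\eps^\alpha q^{-k\alpha}$. Summing over
$z=0,\eps/q,\dots,(q-1)\eps/q$ gives
$\lambda(\eps)-\lambda(0)\le C\eps^\alpha q^{1-k\alpha}$. As $q\to\infty$ this
contradicts Step~2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After scaling, part (i) follows from Theorems~\ref{thm:upper}
and~\ref{thm:lower}. Part (ii) is Theorem~\ref{thm:converse}. In (iii) we have
$\rho(\cM)=0$, and sufficiency follows from Theorem~\ref{thm:CS}. Since
$\cM^d=\{0\}$, the set $\cM$ is strictly upper triangular in a suitable basis.
For small $\eta>0$ let
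$\cN_\delta:=\{A\pm\eta(U+\delta E_{d1})\setsep A\in\cM\}$. Then $\rho(\cN_0)=0$,
whereas $\rho(\cN_\delta)\ge\eta\delta^{1/d}$ by passing to the absolutely convex
hull. This excludes $\alpha>1/d$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have found all H\"older exponents that the joint spectral radius admits near
a given compact set of operators. In infinite dimensions such an exponent
exists precisely for the quasi-compact sets. Whenever one exists, there is a
largest one, and it is the reciprocal of an integer. Two matters are not
settled here. The constants in Theorem~\ref{thm:upper} come from a compactness
argument and are not explicit. Also, our optimality statements concern
estimates in which both sets vary. If one of them is held fixed at $\cM$, a
larger exponent may hold, as it does for $\cM=\{I\}$ in dimension at least two.
We have not determined the best exponent in that sense.

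\begin{thebibliography}{CMS12}
\bibitem[Bar88]{Bar88} N.~E. Barabanov. Lyapunov indicator of discrete
inclusions I--III. \emph{Autom. Remote Control} 49 (1988), 152--157, 283--287,
558--565.
\bibitem[BL76]{BL76} J.~Bergh and J.~L\"ofstr\"om. \emph{Interpolation Spaces. An
Introduction}. Springer, 1976.
\bibitem[CMS12]{CMS12} Y.~Chitour, P.~Mason and M.~Sigalotti. On the marginal
instability of linear switched systems. \emph{Systems Control Lett.} 61 (2012),
747--757.
\bibitem[CS26]{CS26} M.~J. Colbrook and G.~Stepaniants. Numerical linear algebra,
explained: twenty problem resolutions. arXiv:2611.40370, 2026.
\bibitem[EW25]{EW25} J.~Epperlein and F.~Wirth. The joint spectral radius is
pointwise H\"older continuous. \emph{Linear Algebra Appl.} 704 (2025), 92--122.
arXiv:2311.18633.
\bibitem[Hei80]{Hei80} S.~Heinrich. Ultraproducts in Banach space theory.
\emph{J. Reine Angew. Math.} 313 (1980), 72--104.
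\bibitem[Jun09]{Jun09} R.~Jungers. \emph{The Joint Spectral Radius: Theory and
Applications}. Springer, 2009.
\bibitem[Koz10]{Koz10} V.~Kozyakin. An explicit Lipschitz constant for the joint
spectral radius. \emph{Linear Algebra Appl.} 433 (2010), 12--18.
\bibitem[Mor12]{Mor12} I.~D. Morris. The generalised Berger--Wang formula and the
spectral radius of linear cocycles. \emph{J. Funct. Anal.} 262 (2012), 811--824.
\bibitem[Pli72]{Pli72} V.~A. Pliss. On a conjecture of Smale. \emph{Differ.
Uravn.} 8 (1972), 268--282.
\bibitem[Ric60]{Ric60} C.~E. Rickart. \emph{General Theory of Banach Algebras}.
Van Nostrand, 1960.
\bibitem[RS60]{RS60} G.-C. Rota and W.~G. Strang. A note on the joint spectral
radius. \emph{Indag. Math.} 22 (1960), 379--381.
\bibitem[ST00]{ST00} V.~S. Shulman and Yu.~V. Turovskii. Joint spectral radius,
operator semigroups, and a problem of W.~Wojty\'nski. \emph{J. Funct. Anal.} 177
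(2000), 383--441.
\bibitem[ST08]{ST08} V.~S. Shulman and Yu.~V. Turovskii. Application of
topological radicals to calculation of joint spectral radii. arXiv:0805.0209,
2008.
\bibitem[Wir02]{Wir02} F.~Wirth. The generalized spectral radius and extremal
norms. \emph{Linear Algebra Appl.} 342 (2002), 17--40.
\end{thebibliography}

\end{document}
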